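# Thermal diffusion of solitons on anharmonic chains with long-range coupling: the exact weak-damping law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a soliton on an infinite, thermalized FPU-type chain with Kac-Baker long-range interactions (LRI), hydrodynamical damping $\nu$ and noise at temperature $T$. Without a continuum approximation or a trial function, we prove a central limit theorem for its position on the whole damping time scale $t\sim1/\nu$, for $\nu^3\ll T\ll\nu$. The variance is a single integral over the velocity and the dissipation rate of the unperturbed lattice solitons. The theorem holds for every linearly stable soliton family. This includes the near-sonic solitons for any strength and radius of the LRI, and Toda solitons of any velocity. If the velocity varies with the energy, the variance starts as $t^3$, which proves the conjectured generic superdiffusion for these chains. For cubic anharmonicity it ends as $t^{3/2}$, with a constant that corrects the collective variable prediction. For quartic anharmonicity it ends as $t^{1/2}$, so the late stage is subdiffusive.

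## I. Introduction

Pulse solitons on anharmonic chains are a standard model of coherent energy transport in molecular chains. Their velocity is fixed by their energy. A heat bath that perturbs the energy therefore displaces the pulse by an amount that keeps growing afterwards.

Arévalo, Mertens, Gaididei and Bishop [1] found the resulting superdiffusion for nearest neighbor interactions. Brunhuber, Mertens and Gaididei extended the analysis to Kac-Baker [2] and power-law [3] couplings. In [2] they predicted a long-time variance proportional to $t^{3/2}$ and conjectured that superdiffusion is generic for non-topological solitons. These theories pass to a continuum equation, insert a trial function with two collective variables (CV), and discard the phonons. None of these steps has an error estimate, and different trial functions give different coefficients.

Exact and rigorous results concern mainly the Korteweg-de Vries (KdV) equation. A cubic position variance occurs in Wadati's solution for uniform noise [4] and in the work of de Bouard and Debussche [5]. Westdorp and Hupkes [6] and Holmer and Zhang [7] justified closed equations for the soliton parameters over long times. The noise in [5–7] is multiplicative, so the medium ahead of the soliton is not heated. For FPU chains with static disorder, modulation equations were expanded formally in [8].

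Here we treat the discrete chain of [2] together with its thermal phonons. Let $v(E)$ be the velocity of the lattice soliton of energy $E$, and $\nu\Gamma(E)$ the mean power it dissipates. We prove that, when the energy has decayed from $E_0$ to $E_t$,

$$
\mathrm{Var}[X(t)]\simeq\frac{2T}{\nu^2}\int_{E_t}^{E_0}\left(\frac{v(E)-v(E_t)}{\Gamma(E)}\right)^2dE .\tag{1}
$$

The proof uses the weighted spaces and modulation theory of Pego and Weinstein [9] and Friesecke and Pego [10], and Mizumachi's idea of subtracting a soliton-free solution [11]. The main additional step is to show that the phonons, whose accumulated effect could exceed (1), average out. This works because a supersonic pulse keeps meeting phonons that are independent of its past.

## II. The Model

Let $z=(w,p)$ collect the relative displacements and momenta, $n\in\mathbb Z$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $\ell^2$ product and norm, and $\langle\cdot\rangle$ for expectations. The Hamiltonian is

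$$
H=\sum_n\Big(\frac{p_n^2}{2}+V(w_n)\Big)+\frac12(w,Kw),\qquad
\hat K(k)=\frac{(c^2-1)\kappa^2}{\kappa^2+4\sin^2(k/2)} .
$$

The convolution $K$ represents the couplings $J_m=\frac J2(e^\alpha-1)e^{-\alpha|m|}$, $J\ge0$. Here $\kappa=2\sinh(\alpha/2)$, and the sound velocity is given by $c^2=1+\sum_{m\ge1}m^2J_m$. With $(Dp)_n=p_{n+1}-p_n$ and $Bz=Dp$, the dynamics is

$$
dz=\big(\mathcal J\nabla H(z)-\nu B^*Bz\big)dt+\sqrt{2\nu T}\,B^*dW,\qquad
\mathcal J=\begin{pmatrix}0&D\\-D^*&0\end{pmatrix},\tag{2}
$$

where the $W_n$ are independent Wiener processes. This is the chain of [2]. The noise enters $\ddot w_n$ as a second difference, as the fluctuation-dissipation theorem requires [1].

We take $V$ smooth, with $V(0)=V'(0)=0$, $V''(0)=1$, $\inf V''>0$, and bounded derivatives of order two and higher. The cubic potential of [2] has no Gibbs state. It is understood to be modified outside a neighborhood of the values taken by the solitons, and so are the quartic and Toda potentials.

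The phonon frequency is $\Omega=2\Lambda\sin(k/2)$, with $\Lambda=(1+\hat K)^{1/2}$. Differentiating $\Omega^2=\sum_{m\ge1}(\delta_{m1}+J_m)\,4\sin^2(mk/2)$ and using the Cauchy-Schwarz inequality gives

$$
\Omega'(k)^2\le c^2-\sin^2(k/2).\tag{3}
$$

We consider solitons of the undamped chain with energies in a compact interval $I$, under two standard conditions [10].

**(A)** There is a smooth family of traveling waves $\phi_E(n-v(E)t)$, $\phi_E=(w_E,p_E)$, with energy $E$ and $v(E)>c$. The profiles and their derivatives in $x$ and $E$ decay exponentially.

**(B)** Let $\mathcal M_E$ be the linearized flow over the time $1/v$, followed by a shift back by one site. For all small $a>0$, its spectrum in $\ell^2_a=\{y:e^{an}y\in\ell^2\}$ consists of the algebraically double eigenvalue 1 and a compact subset of the open unit disc.

For the Toda chain, (B) holds at every velocity. Indeed, Mizumachi and Pego [12] proved exponential decay in the comoving $\ell_a^2$ norm for all linearized solutions that are symplectically orthogonal to the two neutral modes. In the Appendix we verify (A) and (B) for all $J$ and $\alpha$ and all energies in an interval $(0,E_*)$, for cubic and for quartic anharmonicity.

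Define the dissipation function and the adiabatic energy by

$$
\Gamma(E)=v(E)^2\int w_E'(x)^2dx,\qquad \frac{de}{d\tau}=-\Gamma(e),\quad e(0)=E_0 .\tag{4}
$$

Let $b(t)$ be the stationary solution of (2) in the Gibbs state at zero pressure. At $t=0$ we inject a soliton with the energy $E_0$:

$$
z(0)=b(0)+\phi_{E(0)},\qquad H(z(0))-H(b(0))=E_0 .\tag{5}
$$

The energy difference is summed site by site. Equation (5) determines $E(0)$ when $b(0)$ is small near the origin; otherwise we set $E(0)=E_0$. The same noise drives $z$ and $b$.

We fix $\sigma>0$ and let $\nu\to0$ with

$$
\nu^{3-\sigma}\le T\le\nu^{1+\sigma}.\tag{6}
$$

The simulations in [2] have $T\approx\nu^2$, in the middle of this range. We use the small parameters

$$
\delta=\sqrt T+\nu,\qquad \mu=\frac{\delta}{\sqrt\nu},\qquad \Delta=\frac{\delta^2}{\sqrt{\nu T}},\qquad \mu\le\Delta\le4\nu^{\sigma/2}.
$$

We write $A\prec A'$, or $A=O_\prec(A')$, if for all $\epsilon,k>0$ and small $\nu$ the bound $|A|\le\nu^{-\epsilon}A'$ holds, at all times considered, with probability at least $1-\nu^k$. A quantity is *negligible* if it is $\prec\nu^k$ for every $k$. The positive constants $C,c_0$ do not depend on $\nu$ or $T$.

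**Theorem.** *Assume (A), (B) and (6), and let $e(\tau)$ lie in the interior of $I$ for $0\le\tau\le\tau_0$. There are adapted processes $E(t),X(t)$ with the following properties for $t\le\tau_0/\nu$.*

*(i) The soliton survives: $z=b+\phi_{E(t)}(\cdot-X(t))+y$, with $\|y\|^2\prec\mu$ and $E(t)-e(\nu t)\prec\mu$.*

*(ii) In law in $C[0,\tau_0]$, with a standard Wiener process $\widetilde W$,*

$$
\frac{\nu}{\sqrt T}\big(X(\tau/\nu)-\langle X(\tau/\nu)\rangle\big)\longrightarrow
\sqrt2\int_0^\tau\frac{v(e(u))-v(e(\tau))}{\sqrt{\Gamma(e(u))}}\,d\widetilde W(u).
$$

*(iii) For every $\epsilon>0$,*

$$
\mathrm{Var}[X(\tau/\nu)]=\frac{T}{\nu^2}\big[S(\tau)+O(\nu^{-\epsilon}\Delta)\big],\qquad
S(\tau)=2\int_{e(\tau)}^{E_0}\Big(\frac{v(E)-v(e(\tau))}{\Gamma(E)}\Big)^2dE.\tag{7}
$$

Since $b$ is small along the path (Lemma 1), part (i) shows that $X$ is the observable position of the pulse up to $o(1)$ sites. Sections III–VI contain the proof.

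## III. Thermal background

**Lemma 1.** *For times $t\le2\tau_0/\nu$ the following holds.*

*(a) The process $b$ is Markov, stationary, translation invariant, and reversible up to $p\to-p$. All moments of $b_n/\sqrt T$ are bounded. Moreover $\max_{|n|\le\nu^{-2}}|b_n|\prec\delta$, and, except with probability $O(\nu^k)$ for every $k$, $|b_n|\le|n|$ at all other sites.*

*(b) The state $b(0)$ is a function of an i.i.d. sequence $(U_n)$, with the following property. Let $b'$ be obtained by resampling $U_n$ for $n>m$, where $|m|\le C/\nu$, and keeping the noise. For every $c_1>c$ and all small $\eta>0$,*

$$
b_n(t)-b'_n(t)\prec e^{\eta(n-m+c_1t)}\quad\text{for all } n.\tag{8}
$$

*The mirror image of this statement also holds.*

*Proof.* The momenta are independent Gaussians. We sample $w$ from the stationary solution of the auxiliary equation

$$
dr=-(V'(r)+Kr)\,du+\sqrt{2T}\,dW^0,
$$

and let $U_n$ consist of $p_n$ and the path $W_n^0$.

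Let $r^0$ be the stationary solution of $dr^0=-r^0du+\sqrt{2T}dW^0$, whose sites are independent. Then $r-r^0$ solves an ordinary differential equation with a forcing that is Lipschitz in $r^0$. We have $V''+K\ge\inf V''>0$, and $K$ has an exponentially decaying kernel. The equation is therefore a contraction in every weighted $\ell^2$ space whose weight has small logarithmic increments. The weight $e^{-\eta|n|}$ gives the stationary solution and its moments. Resampling changes $r^0$ only for $n>m$, so the weight $e^{-2\eta(n-m)}$ gives

$$
\|e^{-2\eta(n-m)}(b(0)-b'(0))\|\prec\delta,
$$

and likewise with $\eta$ in place of $2\eta$.

On a finite ring this construction yields the Gibbs measure, for which (2) is stationary and reversible up to $p\to-p$. The drift of (2) is globally Lipschitz in the weighted spaces. Hence the solutions on rings converge locally to $b$, and these properties pass to the limit. Equation (2) extends the moment bounds to suprema over unit time intervals. Markov's inequality and a union bound complete (a).

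The difference $b-b'$ solves the harmonic equation with a bounded perturbation of its coefficients. This perturbation is $O_\prec(\delta)$ for $|n|\le\nu^{-2}$. The harmonic flow is diagonal in the variables $\Lambda\hat w\mp e^{ik/2}\hat p$. By (3), its norm for the weight $e^{-\eta(n-m)}$ is at most $Ce^{\eta(c+O(\eta))t}$.

The sites $|n|>\nu^{-2}$ contribute a forcing $O(e^{C/\nu-c_0/\nu^2})$. On the right this follows from (a). On the left it follows from Gronwall's inequality with the exponent $2\eta$. Duhamel's formula now gives (8). ∎

## IV. Collective Variables

Our CV are $\theta=(E,X)$, and $\phi=\phi_\theta=\phi_E(\cdot-X)$ is the exact lattice soliton. Choose $a$ so small that (B) holds for $a$ and $2a$, and that $5a$ is less than both $\alpha$ and the decay rate in (A). We use the comoving norms

$$
\|y\|_a=\|e^{a(n-X)}y\|,\qquad |b|_{\rm loc}=\sup_n e^{-a|n-X|}|b_n| .
$$

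Put $L=\mathcal JH''(\phi)$ and $g=\nabla H(\phi)$, so that $v\,\partial_X\phi=\mathcal Jg$. Let $h$ be the solution of $\mathcal Jh=v\,\partial_E\phi$ that decays as $n\to-\infty$. It is bounded as $n\to+\infty$.

Along a *free path* $\dot\theta=(0,v(E))$, the equation $\dot y=Ly$ has the solutions $\partial_X\phi$ and $\partial_E\phi+v't\,\partial_X\phi$. The adjoint equation has the solutions $g$ and $h+v'tg$. Also

$$
(g,\partial_E\phi)=1,\qquad(g,\partial_X\phi)=0,\qquad(h,\partial_X\phi)=-1 .
$$

Hence there is a smooth projection $\Pi=\Pi_\theta$ onto the span of $\partial_E\phi,\partial_X\phi$, with kernel $\{g,h\}^\perp$, and it satisfies $v\,\partial_X\Pi=L\Pi-\Pi L$. Let $Q=1-\Pi$. By (B) and the compactness of $I$, the propagator along a free path obeys

$$
\|\mathcal U(t,u)Q\|\le Ce^{-c_0(t-u)},\qquad\|\mathcal U(t,u)\|\le C(1+t-u)\tag{9}
$$

in both norms $\|\cdot\|_a$ and $\|\cdot\|_{2a}$.

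The difference $s=z-b$ satisfies an equation without white noise,

$$
\dot s=\mathcal J[\nabla H(b+s)-\nabla H(b)]-\nu B^*Bs .\tag{10}
$$

Gronwall's inequality gives

$$
|s_n(t)|\le Ce^{Ct-4a|n|}.\tag{11}
$$

By (11) and Lemma 1(a), the sites $|n|>\nu^{-2}$ contribute $O(e^{-c_0/\nu^2})$ to all forcing terms below. We omit these contributions.

We write $s=\phi_\theta+y$ and fix $\theta(t)$ by continuity and the condition $\Pi_\theta y=0$. Initially $y=0$ and $X=0$. The implicit function theorem permits this up to the first time $t_*$ at which $E$ reaches $\partial I$ or $\|y\|+\|y\|_a+\|y\|_{2a}$ reaches a small fixed constant. After $t_*$ we freeze $\theta$. By (11), $|X|\le C/\nu$ always.

With $\omega=\dot\theta-(0,v(E))$, Eq. (10) becomes $\dot y+\omega\cdot\partial_\theta\phi=Ly+f$, where $f=f_1+f_2$ and

$$
f_1=\mathcal J[H''(\phi)-H''(0)]b-\nu B^*B\phi,\qquad f_2=\mathcal JN-\nu B^*By .
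$$

The Taylor remainder $N$ acts site by site and satisfies

$$
|N_n|\le C\big(|\phi_n||b_n|^2+|y_n||b_n|+|y_n|^2\big).\tag{12}
$$

Differentiating $\Pi y=0$ gives the exact equations

$$
\omega\cdot\partial_\theta\phi=\Pi f+(\omega\cdot\partial_\theta\Pi)y,\qquad
\dot y=Ly-(\omega\cdot\partial_\theta\Pi)y+Qf .\tag{13}
$$

The first yields $|\omega|\le C\|f\|_a$, which is small. On a time interval of fixed length, $\theta$ is therefore close to a free path. Choose this length so that the first bound in (9) is $1/4$. The homogeneous part of the second equation, which preserves $\Pi y=0$, then contracts by $1/2$ on each interval. Thus $\|y\|_a\le C\sup\|f\|_a$.

By (12), $\|f\|_a$ is at most $O_\prec(\delta)$ plus a small multiple of $\|y\|_a$, which can be absorbed. The same argument works for $2a$. Since $\||y|^2\|_{2a}\le\|y\|_a^2$, we obtain for $t\le t_*$

$$
\|y\|_a+\|y\|_{2a}+|\omega|\prec\delta,\qquad\|f_2\|_{2a}\prec\delta^2.\tag{14}
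$$

## V. Langevin equations

### A. Removal of the linear phonon force

The dissipation $\|B\phi_\theta\|^2$ is 1-periodic in $X$. Its mean is $\Gamma(E)$, because $Dp_E=-vw_E'$. Let $G(\theta)$ be the periodic solution of zero mean of $v\,\partial_XG=\|B\phi\|^2-\Gamma$, and define

$$
\mathcal E=E+(g,b)+\nu G .
$$

Pairing the first equation in (13) with $g$ gives $\dot E=(g,f)+(g,(\omega\cdot\partial_\theta\Pi)y)$. We also have $v\,\partial_Xg=-L^*g$ and $Bg=B\phi$. The first-order terms in $d\mathcal E/dt$ that contain $b$ are therefore

$$
(g,\mathcal J[H''(\phi)-H''(0)]b)-(g,Lb)+(g,\mathcal JH''(0)b)=0 .
$$

What remains is

$$
d\mathcal E=[-\nu\Gamma(\mathcal E)+R]\,dt+dM,\qquad dM=\sqrt{2\nu T}\,(B\phi,dW),\tag{15}
$$

$$
\begin{aligned}
R={}&(g,f_2)+(g,(\omega\cdot\partial_\theta\Pi)y)+(\omega\cdot\partial_\theta g,b)+\nu\,\omega\cdot\partial_\theta G\\
&+(g,\mathcal J[\nabla H(b)-H''(0)b])-\nu(B\phi,Bb)+\nu[\Gamma(\mathcal E)-\Gamma(E)] .
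\end{aligned}
$$

We stop $M$ at $t_*$. Expanding (5) in $b$ gives $\mathcal E(0)=E_0+\nu G(E_0,0)+O_\prec(\delta^2)$.

A *local form of degree $j$* is a homogeneous polynomial $P(\theta;b,y,\nu)$ of degree $j$ in $(b,y,\nu)$ with two properties. It is bounded, with its $\theta$-derivatives, in the norm $|b|_{\rm loc}+\|y\|_{2a}+\nu$. It is also invariant under simultaneous lattice translations of $X,b,y$.

By (13) and (14), $\omega$ is a local form of degree one up to $O_\prec(\delta^2)$. Insert this into $R$ and expand $V'$ to second order. The sums converge because $g$ decays faster than $e^{-5a|n-X|}$. We find local forms $P_j$ of degree $j$ such that

$$
R=P_2+O_\prec(\delta^3),\qquad \dot X=v(\mathcal E)+P_1+O_\prec(\delta^2).\tag{16}
$$

### B. Survival of the soliton

The Burkholder inequality gives $M\prec\sqrt T$. Since $R\prec\delta^2$, Eq. (15) shows that

$$
E(t)=E_0-\nu\int_0^t\|B\phi\|^2du+O_\prec(\mu)=e(\nu t)+O_\prec(\mu).\tag{17}
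$$

To bound the radiation behind the soliton, consider $\mathcal H=H(z)-H(b)$. Its Hamiltonian drift vanishes by the antisymmetry of $\mathcal J$, and the two Itô corrections cancel:

$$
d\mathcal H=-\nu\big[\|Bs\|^2+2(Bs,Bb)\big]dt+\sqrt{2\nu T}\,(Bs,dW).
$$

By (11), $s$ is exponentially small outside $C/\nu$ sites. On these sites $b$ has $\ell^2$ norm $O_\prec(\mu)$. Hence $(Bs,Bb)\prec\mu$ and $\mathcal H=H(s)+O_\prec(\mu)$. Using $\|Bs\|^2\ge\|B\phi\|^2-C\|y\|_a$ and (17), we obtain $H(s)\le E+O_\prec(\mu)$.

On the other hand, convexity and $(g,y)=0$ give $H(s)\ge E+c_0\|y\|^2$. Therefore $\|y\|^2\prec\mu$. Together with (14) and (17), this shows that $t_*>\tau_0/\nu$ except with probability $O(\nu^k)$ for every $k$. Part (i) follows.

### C. Averaging over the phonons

The bound $\int R\,dt\prec\delta^2/\nu$ is never small compared with $M\sim\sqrt T$. We need to show that the integral is almost deterministic.

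**Lemma 2.** *For each local form $P$ of degree $j\in\{1,2\}$ there is a deterministic function $\rho(E)$, depending on $\nu$ and $T$, such that $|\rho|+|\rho'|\prec\delta^j$ and*

$$
\int_0^t[P-\rho(\mathcal E)]\,du\prec\delta^j\nu^{-1/2}.
$$

*Proof. Step 1: finite memory.* Put $l=(\ln\nu)^2$, so that $l\prec1$ and $e^{-c_0l}$ is negligible. Given $t$ and $\theta$, let $\theta^*$ be the free path through $\theta$ at time $t$. Along it, solve

$$
\dot y^*=Ly^*+Qf_1,\qquad y^*(t+l)=0 .
$$

Let $F_t(\theta)$ be the value of $P(\theta^*;b,y^*,\nu)$ at time $t+2l$. It involves $b$ only during $[t+l,t+2l]$.

By (9), $F_t$ and $\partial_\theta F_t$ are bounded by $l^C(\sup|b|_{\rm loc}+\nu)^j$. For deterministic $\theta$, the mean $\bar F(\theta)=\langle F_t(\theta)\rangle$ is thus $O(l^C\delta^j)$ in $C^1$. By Lemma 1(a) it is independent of $t$ and periodic in $X$.

Now take $\theta=\theta(t)$. By (14), the true path stays within $O_\prec(\delta)$ of $\theta^*$ up to time $t+2l$. The true $y$ then solves the equation for $y^*$ with an error $O_\prec(\delta^2)$ in $\|\cdot\|_{2a}$, and $\Pi_{\theta^*}y\prec\delta^2$. By (9) the remaining part of $y(t+l)$ is forgotten. Hence

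$$
P(t+2l)=F_t(\theta(t))+O_\prec(\delta^{j+1}).\tag{18}
$$

*Step 2: independence of the past.* Let $Z(t)=(F_t-\bar F)(\theta(t))$ for $0\le t<t_*$, and $Z=0$ otherwise. Let $Y(t)=\int_0^tZ\,du$. We claim that for each integer $k\ge1$,

$$
\langle Y(t-2l)^{2k-1}Z(t)\rangle\ \text{ is negligible.}\tag{19}
$$

All moments involved are bounded by powers of $1/\nu$, so the exceptional events can be ignored. Insert a Lipschitz partition of unity $\sum_m\psi(X(t)-m)$, with $\psi$ supported in $[-1,1]$. There are $O(1/\nu)$ terms, so it suffices to treat one $m$.

By the Markov property and reversibility, $b$ can be built from three independent objects: the sequence $(U_n)$ that generates $b(t)$, a noise for the evolution forward from $t$, and a noise for the evolution backward from $t$. Let $v_0=\min_Iv$, choose $c<c_1<v_0$, and put $m_*=m+\lfloor(v_0-c_1)l/2\rfloor$. We define two copies of the background:

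- $b'$ on $[0,t]$ uses the backward noise, with $U_n$ resampled for $n>m_*$.
- $b''$ on $[t,\infty)$ uses the forward noise, with $U_n$ resampled for $n\le m_*$.

Each has the law of $b$ on its time interval, and they are independent of each other.

Suppose that $|X(t)-m|\le1$. Both the past path of the soliton and the free path during $[t+l,t+2l]$ then lie outside the cones in (8). Taking $\eta<a/2$, we get

$$
\begin{aligned}
b_n(u)-b'_n(u)&\prec e^{-c_0(l+t-u)+\eta|n-X(u)|}&&(0\le u\le t),\\
|b(u)-b''(u)|_{\rm loc}&\prec e^{-c_0l}&&(t+l\le u\le t+2l).
\end{aligned}\tag{20}
$$

We must check that the soliton does not amplify the first difference. Let $s',\theta',Y'$ be built from $b'$, and put $d=s-s'$. From (10),

$$
\dot d=\mathcal J[\nabla H(b'+s)-\nabla H(b'+s')]-\nu B^*Bd+\mathcal J\chi,\qquad|\chi_n|\le C|s_n||b_n-b_n'| .
$$

The bounds on $\|y\|$ and $\|y\|_{2a}$ give $e^{a(n-X)}|s_n|\le Ce^{-a|n-X|}$. Hence $\|\chi(u)\|_a\prec e^{-c_0(l+t-u)}$. By (5), also $\|d(0)\|_a\prec e^{-c_0(l+t)}$.

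As long as $\|d\|_a\le\nu$, the implicit function theorem gives $|\theta-\theta'|\le C\|d\|_a$. By part (i), applied to both solutions, the operator acting on $d$ is then $L+o(1)$. Choose a fixed $t_1$ with $C(1+t_1)\le\frac12e^{c_0t_1/2}$, where $C$ is the constant in (9) and $c_0$ that in (20). For small $\nu$ the growth over each interval of length $t_1$ is at most $e^{c_0t_1/2}$. This rate is smaller than that of the forcing, so $\|d(u)\|_a\prec e^{-c_0l}$ for all $u\le t$.

The same argument applies if instead $|X'(t)-m|\le1$. Up to a negligible error, the $m$-th term of (19) is therefore

$$
\big\langle Y'(t-2l)^{2k-1}\,\psi(X'(t)-m)\,[F_t(\theta'(t);b'')-\bar F(\theta'(t))]\big\rangle .
$$

Both $Y'(t-2l)$ and $\theta'(t)$ depend only on $b'$ in $[0,t]$. Averaging over $b''$ first gives zero, which proves (19).

*Step 3: moments.* Let $Z_*=\sup|Z|$. Each of its $L^{2k}$ norms is $O(\nu^{-\epsilon}\delta^j)$. Since $|Y(t)-Y(t-2l)|\le2lZ_*$, Eq. (19) gives, up to a negligible term,

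$$
\frac{d}{dt}\langle Y^{2k}\rangle\le C_kl\,\big\langle Z_*^2\big(Y^{2k-2}+(lZ_*)^{2k-2}\big)\big\rangle .
$$

Hölder's inequality and integration yield $\langle Y^{2k}\rangle^{1/2k}\le C_k\nu^{-\epsilon}\delta^j\sqrt{l/\nu}$. A union bound over integer times gives $Y\prec\delta^j\nu^{-1/2}$.

*Step 4: the lattice phase.* Let $\rho(E)$ be the mean of $\bar F$ over $X$, and let $G_F$ be the periodic solution of zero mean of $v\,\partial_XG_F=\bar F-\rho$. Then $\bar F-\rho=\dot G_F-\omega\cdot\partial_\theta G_F$, whose integral is $O_\prec(\delta^{j+1}/\nu)$. The error in (18), the time shift by $2l$, and the replacement of $E$ by $\mathcal E$ obey the same bound. Since $\delta/\nu\le\nu^{-1/2}$, the lemma follows. ∎

Equations (15), (16) and Lemma 2 give the closed Langevin system

$$
\begin{aligned}
\mathcal E(t)&=\mathcal E(0)+\int_0^t(-\nu\Gamma+\rho_2)(\mathcal E)\,du+M(t)+O_\prec(\Delta\sqrt T),\\
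X(t)&=\int_0^t(v+\rho_1)(\mathcal E)\,du+O_\prec(\Delta\sqrt T/\nu).
\end{aligned}\tag{21}
$$

The phonons now appear only in the deterministic drifts $\rho_1$ and $\rho_2$.

## VI. Small-noise expansion and long-time limit

Let $(E^{(0)},X^{(0)})$ solve (21) without $M$ and the error terms, with $E^{(0)}(0)=E_0+\nu G(E_0,0)$. Put $\xi=\mathcal E-E^{(0)}$. Gronwall's inequality and the bounds on $\rho_2,\rho_2'$ give $E^{(0)}-e(\nu t)\prec\mu^2$ and $\xi\prec\sqrt T$. Let a subscript $u$ denote evaluation at $e(\nu u)$. Linearizing (21), we get

$$
\xi(t)=-\nu\int_0^t\Gamma'_u\,\xi\,du+M(t)+O_\prec(\Delta\sqrt T),\qquad
X-X^{(0)}=\int_0^tv'_u\,\xi\,du+O_\prec(\Delta\sqrt T/\nu).
$$

By (4), the first equation has the propagator $\Gamma_t/\Gamma_u$, and $\nu\int_u^tv'_r\Gamma_r\,dr=v_u-v_t$. Hence

$$
X(t)-X^{(0)}(t)=\int_0^t\frac{v_u-v_t}{\nu\,\Gamma_u}\,dM(u)+O_\prec(\Delta\sqrt T/\nu).\tag{22}
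$$

By (15) and (17), the quadratic variation of $M$ up to time $\tau/\nu$ is $2T[E_0-e(\tau)+O_\prec(\mu)]$. The martingale central limit theorem therefore shows that $M(\tau/\nu)/\sqrt T$ converges to $\int_0^\tau\sqrt{2\Gamma(e)}\,d\widetilde W$.

The integral in (22) has mean zero and, after an integration by parts, is a continuous functional of $M$. The exceptional events do not affect the moments of $X$, since $|X|\le C/\nu$. This proves (ii), and the Itô isometry gives (iii). The proof of the Theorem is complete. ∎

**Short times.** Expanding (7) for small $\tau=\nu t$ gives

$$
\mathrm{Var}[X(t)]\simeq\tfrac23\,\nu T\,\Gamma(E_0)\,v'(E_0)^2\,t^3 .\tag{23}
$$

Every family that satisfies (A), (B) and $v'(E_0)\ne0$ is thus superdiffusive. At the leading order $T/\nu^2$ there is no term linear or quadratic in $\tau$.

**Toda chain.** For $J=0$ and $V=e^{-w}-1+w$ the soliton is $w_E=-\ln(1+\sinh^2\!\gamma\,\mathrm{sech}^2\gamma x)$. Its derivative is $-\gamma$ times the second difference of $\tanh\gamma x$. Using $\int[\tanh(u+r)-\tanh u]^2du=4(r\coth r-1)$, we obtain

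$$
v=\frac{\sinh\gamma}{\gamma},\qquad E=\sinh2\gamma-2\gamma,\qquad
\Gamma=\frac{4\sinh^2\gamma}{\gamma}\,(3\gamma\coth\gamma-\gamma\tanh\gamma-3).
$$

Equation (7) is then explicit even for solitons only one site wide.

**Long times.** We now let $\tau\to\infty$ in $S(\tau)$, with $E_0<E_*$ and any $J,\alpha$. Write

$$
\Omega^2=c^2k^2-\beta k^4+\dots,\qquad \beta=\frac{c^2}{12}+\frac{c^2-1}{\kappa^2}.
$$

The Appendix gives the following leading behavior for small inverse width $\gamma$.

| $V'(w)$ | $w_E(x)$ | $v-c$ | $E$ | $\Gamma/E$ |
|---|---|---|---|---|
| $w-w^2$ | $-6\beta\gamma^2\,\mathrm{sech}^2\gamma x$ | $2\beta\gamma^2/c$ | $48c^2\beta^2\gamma^3$ | $4\gamma^2/5$ |
| $w+w^3$ | $\sqrt{2\beta}\,\gamma\,\mathrm{sech}\,\gamma x$ | $\beta\gamma^2/(2c)$ | $4c^2\beta\gamma$ | $\gamma^2/3$ |

Equation (4) gives $\gamma^{-2}\simeq8\tau/15$ in the first case and $\gamma^{-2}\simeq2\tau/3$ in the second. In both cases $v-c\simeq A_1E^\lambda$ and $\Gamma\simeq A_2E^{\lambda+1}$, with $\lambda=2/3$ and $\lambda=2$ respectively. Substituting $E=eu$ in (7) and using dominated convergence,

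$$
S\simeq\frac{2A_1^2}{A_2^2\,e}\int_1^\infty\frac{(u^\lambda-1)^2}{u^{2\lambda+2}}\,du .
$$

The integral equals $8/35$ and $8/15$ respectively. Thus $S\simeq5/(84c^4\gamma^3)$ and $S\simeq3\beta/(5c^4\gamma)$, which means

$$
\mathrm{Var}[X(t)]\simeq\frac5{84}\Big(\frac8{15}\Big)^{3/2}\frac{T\,t^{3/2}}{c^4\nu^{1/2}}\qquad\text{(cubic potential)},\tag{24}
$$

$$
\mathrm{Var}[X(t)]\simeq\frac35\Big(\frac23\Big)^{1/2}\frac{\beta\,T\,t^{1/2}}{c^4\nu^{3/2}}\qquad\text{(quartic potential)}.\tag{25}
$$

In (24) the LRI enter only through $c$, and the initial velocity is forgotten. The exponent is the one predicted in [2]. The numerical constant is $0.0232$, whereas [2] gives $1/32$ for $v\to c$, which is 35% larger.

The difference comes from the trial function of [2], which keeps the area of the pulse fixed. This leads to $\dot\gamma=-\frac45\nu\gamma^3$. Part (i) of the Theorem gives $\dot\gamma\simeq-\frac4{15}\nu\gamma^3$, the rate that energy balance yields for damped KdV solitons [13]. The area of the pulse decreases, and the rest of the conserved total is left behind it, as in KdV perturbation theory [14].

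## VII. Conclusions

The position of a weakly damped soliton on a thermalized chain is asymptotically Gaussian, with the variance (7). The result holds for the discrete chain, includes the phonons, has an explicit error bound, and covers times over which the soliton loses any fixed fraction of its energy.

For these chains and in this limit, it also decides the conjecture of [2]. Superdiffusion is generic at the onset, by (23). The late-time exponent depends on the anharmonicity, and by (25) it can be smaller than one.

The limit $\nu\to0$ is taken at fixed $\nu t$. Equations (24) and (25) therefore do not describe the final destruction of the pulse at fixed $\nu$. For fast solitons on non-integrable chains, (A) and (B) remain hypotheses. A chain that is initially cold, as in the simulations of [1], and temperatures $T\gtrsim\nu$ are not covered.

## Appendix: Conditions (A) and (B) near the sound velocity

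We adapt the KdV-limit strategy of [10]; for existence with nonlocal couplings see also [15]. Let $V'(w)=w-w^2+O(w^3)$ (case $q=2$) or $V'(w)=w+w^3+O(w^4)$ (case $q=3$). Put $v^2=c^2+\beta\varepsilon^2$.

**Existence.** The profile equation is

$$
\hat w=m(k)\,\widehat{[V'(w)-w]},\qquad m(k)=\frac{4\sin^2(k/2)}{v^2k^2-\Omega^2}.
$$

As $\varepsilon\to0$, we have $\beta\varepsilon^2m(\varepsilon\zeta)\to(1+\zeta^2)^{-1}$ uniformly on $|\mathrm{Im}\,\zeta|\le\frac12$. For bounded $\zeta$ this is Taylor's formula. For large $\zeta$ both sides are small, because

$$
\mathrm{Re}(v^2-\Omega^2/k^2)\ge c_0\min\{(\mathrm{Re}\,k)^2,1\}-C\varepsilon^2 .
$$

Set $w=(-1)^{q-1}(\beta\varepsilon^2)^{1/(q-1)}\Phi(\varepsilon x)$, and work with even $\Phi$ such that $\cosh(x/2)\Phi\in H^2$. The limit equation $\Phi=(1-\partial_x^2)^{-1}\Phi^q$ has the solution $\Phi_0=\frac32\mathrm{sech}^2(x/2)$ for $q=2$, and $\Phi_0=\sqrt2\,\mathrm{sech}\,x$ for $q=3$.

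Its linearization is the identity minus a compact operator. It is invertible, since the only decaying null function is the odd function $\Phi_0'$. The implicit function theorem gives solutions $\Phi_\varepsilon\to\Phi_0$, smooth in $v>c$. The profile equation gives smoothness in $x$, and the momentum is $p(x)=-v^{-1}\int_{x-1}^x(V'(w)+Kw)$. Consequently $E\simeq c^2\int w^2dx$, and the table in Sec. VI follows with $\gamma=\varepsilon/2$ and $\gamma=\varepsilon$ respectively.

**Spectrum.** We use the following theorem of Pego and Weinstein [9]. For $q=2,3$ and $0<a_0<1/\sqrt3$, the operator

$$
\mathcal A=\partial_x(1-\partial_x^2-q\Phi_0^{q-1})
$$

on $L^2(e^{2a_0x}dx)$ has a two-dimensional generalized kernel, and $e^{u\mathcal A}$ decays exponentially on the complementary invariant subspace.

Take the weight $a=\varepsilon a_0$, so that $k=\varepsilon(\zeta+ia_0)$ with real $|\zeta|\le\pi/\varepsilon$. For a solution $(w,p)$ of the linearized equation, put $y_\pm=e^{ikvt}(\Lambda\hat w\mp e^{ik/2}\hat p)$. Then

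$$
\dot y_\pm=\lambda_\pm y_\pm\mp2i\sin(k/2)\,\mathcal V\,\frac{y_++y_-}{2\Lambda},\qquad\lambda_\pm=i(vk\mp\Omega),
$$

where $\mathcal V$ represents multiplication by $V''(w_E(n-vt))-1$. We regard all operators as acting on $L^2(\mathbb R,d\zeta)$, extended by zero, and use the time $u=\beta\varepsilon^3t/(2c)$.

We have $\mathrm{Im}\,\Omega=a\,\Omega'(\varepsilon\zeta)+O(a^3)$. For a small fixed $a_0$, Eq. (3) therefore gives

$$
\mathrm{Re}\,\lambda_\pm\le-c_0\varepsilon^3(1+\zeta^2).\tag{26}
$$

Hence $\varepsilon^{-1}|\sin(k/2)e^{\lambda_\pm t}|\le Cu^{-1/2}$, while $\|\mathcal V\|\le C\varepsilon^2$. The Dyson series in $\mathcal V$ thus converges uniformly in $\varepsilon$ for bounded $u$.

For $u>0$, Eq. (26) makes each free factor uniformly small at large $|\zeta|$. On bounded sets of $\zeta$ the following limits hold in norm:

- $e^{\lambda_-t}\to0$.
- $e^{\lambda_+t}$ tends to the symbol of $e^{u(\partial_x-\partial_x^3)}$.
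- $\mathcal V/(\beta\varepsilon^2)$ tends to multiplication by $q\Phi_0^{q-1}$, by Poisson summation and $\Phi_\varepsilon\to\Phi_0$.

By dominated convergence, every Dyson term converges in norm. Choose integers $j$ such that $t=j/v$ corresponds to $u\to1$. In these variables $\mathcal M^j\to e^{\mathcal A}\oplus0$ in norm. For small $\varepsilon$, the spectrum of $\mathcal M$ outside some disc of radius less than 1 therefore has total multiplicity two.

The modes $\partial_X\phi$ and $\partial_v\phi$ exhaust this multiplicity at the eigenvalue 1. The adjoint eigenvector $g$ cannot annihilate both of them, so $dE/dv=(g,\partial_v\phi)\ne0$. Thus $E\in(0,E_*)$ is a valid parameter, and $v'(E)\neq0$.

It remains to allow all weights $0<a\le\varepsilon a_0$. In each of them the harmonic counterpart $\mathcal M_0$ of $\mathcal M$ has spectral radius less than 1, by the estimate leading to (26). Since the soliton is localized, $\mathcal M-\mathcal M_0$ is compact between any two of these spaces. The spectrum in $|\lambda|\ge1$ therefore consists of isolated eigenvalues. The equation $y=(\lambda-\mathcal M_0)^{-1}(\mathcal M-\mathcal M_0)y$, and its analogue for Jordan chains, shows that these eigenvalues and their multiplicities do not depend on $a$. This proves (A) and (B) on every compact interval $I\subset(0,E_*)$.
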